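\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sk}{Sk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
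\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Laurent phenomenon and real sign-coherence]{Laurent phenomenon and sign-coherence for real exchange matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a tropical form of the Laurent phenomenon implies the sign-coherence of real $C$-, $G$-matrices, together with the total sign-coherence and discreteness conjectures of Akagi and Chen. We establish this property in two settings. First, cluster algebras with exponents in $\Z[1/\ell]$ can be defined in characteristic $\ell$, and we determine exactly when they have the Laurent phenomenon. For integer matrices, this gives a short elementary proof of sign-coherence. Second, we classify the totally sign-coherent matrices in a class which contains all real Banff quivers and the quivers of words in arbitrary Coxeter groups, and which is closed under mutations and triangular extensions. They are those whose mutation class has only weights $2\cos\frac{\pi}{m}$ or at least $2$, as conjectured by Akagi and Yurikusa.
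\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The $C$-matrices and $G$-matrices of \cite{FZ07} record the leading behavior of the coefficients and the cluster variables of a cluster algebra. Most of their theory rests on \emph{sign-coherence}: the nonzero entries in a column of a $C$-matrix, or in a row of a $G$-matrix, have a common sign. This was proved with quivers with potentials in the skew-symmetric case \cite{DWZ10}, and with scattering diagrams in the skew-symmetrizable case \cite{GHKK18}. By contrast, the \emph{Laurent phenomenon} \cite{FZ02} has an elementary proof.

The recursions for $C$-, $G$-matrices make sense for every real skew-symmetrizable matrix $B$. Akagi and Chen \cite{AC25} began a systematic study of this setting, where sign-coherence may fail. They asked when it holds, whether the sign-coherent patterns have a structural description, and whether there are real cluster algebras with the Laurent phenomenon.

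\subsection{Purpose and related works}
Our purpose is to show that these three questions are closely linked, and to answer them for large classes of matrices of arbitrary rank.

Sign-coherence is classified in \cite{AC25} in rank $2$ and in finite type. It also holds for the matrices of \emph{quasi-integer type}, that is, the skew-symmetrizations of integer matrices. The cluster-cyclic matrices of rank $3$ are treated in \cite{AC26}, and the mutation classes with all weights below $2$ in \cite{AY26}. Cluster variables with real exponents were studied in \cite{Lam18}.

Several of our tools have precursors. Section~\ref{sec:laurent} adapts the caterpillar argument of \cite{FZ02}. A different approach to integer sign-coherence through Newton polytopes is given in \cite{LP22}. The covers in Section~\ref{sec:covers} combine the weighted foldings of \cite{DT24,Hen23} with the infinite tree-like unfoldings of \cite{HL18}. Restrictions of scattering diagrams along finite coverings appear in \cite{Zho20,CMQ23}. Our condition on incoming walls is modeled on the genteel potentials of \cite{Bri17}, and we use the attractor flow of \cite{KS14}. For quivers with potentials, such conditions are known to be related to strong connectivity \cite{MP20} and to reddening sequences \cite{Qin19,Mou19}.

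\subsection{Fundamental properties and questions}
The \emph{weights} of $B=(b_{ij})$ are the numbers $\sqrt{|b_{ij}b_{ji}|}$. Set
\[
\cJ=\left\{2\cos\tfrac{\pi}{m}\ \middle|\ m\in\Z_{\geq2}\right\}\cup[2,\infty).
\]
Following \cite{AY26}, we say that $B$ is \emph{DB2} (discrete below $2$) if all its weights lie in $\cJ$. We say that $B$ is \emph{sign-coherent} if all its $C$-matrices are column sign-coherent and all its $G$-matrices are row sign-coherent. The word \emph{totally} means that a property holds throughout the mutation class. Restriction to rank $2$ shows that
\begin{equation}\label{eq:necessary}
\text{$B$ is sign-coherent}\ \Longrightarrow\ \text{$B$ is DB2};
\end{equation}
see \cite[Thm.~7.1]{AC25} and \cite[Cor.~3.8]{AY26}. The expected picture is the following.

\begin{conjecture}[{\cite[Conj.~5.1, 5.3, 5.10]{AC25}}]\label{conj:AC}
Let $B$ be sign-coherent, with a skew-symmetrizer $\mathrm{diag}(d_i)$. Then, the following statements hold.
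\\
\textup{($a$)} $B$ is totally sign-coherent.
\\
\textup{($b$)} For any initial matrix in the mutation class, if the $j$th column of a $C$-matrix is $\alpha\be_i$, then $\alpha=\pm\sqrt{d_j/d_i}$.
\end{conjecture}

\begin{conjecture}[{\cite[Conj.~3.11]{AY26}}]\label{conj:AY}
Every totally DB2 matrix is totally sign-coherent.
\end{conjecture}

We call $B$ \emph{standard} if ($a$) and ($b$) hold. This is the hypothesis under which \cite{AC25} obtains the dual mutation formula, the $G$-fan and the synchronicity theorems.

\subsection{Main results}
Cluster variables can be tropicalized for every real $B$. We say that $B$ has the \emph{tropical Laurent property} if these piecewise linear functions are concave in every seed, as the tropicalization of a Laurent polynomial would be (Definition~\ref{def:TL}). Our starting point is the following criterion.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:A}
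Every real skew-symmetrizable matrix with the tropical Laurent property is standard.
\end{theorem}

In a perfect field of characteristic $\ell$, powers with exponents in $\Z[1/\ell]$ are single-valued. Hence, a matrix with entries in $\Z[1/\ell]$ defines actual cluster variables there. Let $|\cdot|_\ell$ be the $\ell$-adic absolute value.

\begin{theorem}[Theorem~\ref{thm:laurent}]\label{thm:B}
Let $B$ be skew-symmetrizable with entries in $\Z[1/\ell]$. Its cluster pattern with principal coefficients in characteristic $\ell$ has the Laurent phenomenon if and only if
\[
|b'_{jk}|\geq|b'_{kj}|_\ell
\]
for all $j,k$ and all $B'$ mutation-equivalent to $B$. In this case, $B$ is standard.
\end{theorem}

The inequality is automatic for integer matrices. Thus, Sections~\ref{sec:pre}--\ref{sec:laurent} contain a proof of the sign-coherence theorem of \cite{GHKK18} which uses neither representations nor scattering diagrams. We have not found this short deduction from the Laurent phenomenon in the literature.

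Our main classification allows arbitrary real weights. We state it for skew-symmetric matrices, to which the general case reduces. A matrix $B$ indexed by $I=I_1\sqcup I_2$ is \emph{triangular} if $b_{ij}\geq0$ for all $i\in I_1$ and $j\in I_2$. Let $\cT$ be the smallest class of real skew-symmetric matrices with the following properties.
\begin{itemize}
\item It contains all matrices of quasi-integer type and all word matrices (Definition~\ref{def:word}).
\item It is closed under mutations.
\item If $B$ is triangular, and $B|_{J_1},B|_{J_2}\in\cT$ for some $J_1\supset I_1$ and $J_2\supset I_2$, then $B\in\cT$.
\end{itemize}
The word matrices are the exchange matrices of double Bruhat cells, with the Cartan matrix replaced by an arbitrary real one. The class $\cT$ also contains the real versions of the class $\mathcal P$ of \cite{KS08} and of the Banff quivers of \cite{Mul13} (Remark~\ref{rem:banff}).

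\begin{theorem}\label{thm:C}
For $B\in\cT$, the following conditions are equivalent.
\begin{itemize}
\item $B$ is totally DB2.
\item $B$ is totally sign-coherent.
\item $B$ is standard.
\item $B$ has the tropical Laurent property.
\end{itemize}
In particular, Conjecture~\ref{conj:AY} holds in $\cT$.
\end{theorem}

In many cases, a single matrix decides the question.

\begin{theorem}\label{thm:D}
Suppose that $B$ is a word matrix, or that every strongly connected component of its quiver is of quasi-integer type. Then, $B$ is sign-coherent if and only if it is DB2. In this case, $B$ is standard and totally DB2. In particular, Conjecture~\ref{conj:AC} holds for $B$.
\end{theorem}

For example, take any two integer quivers, and draw arrows from the first to the second with arbitrary weights in $\cJ$. The result is standard. The proof also gives a structural description: real $c$-vectors are weighted foldings of the normal vectors of walls in an integer scattering diagram (Remark~\ref{rem:structure}).

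\subsection{Further problems}
We do not prove Conjectures~\ref{conj:AC} and~\ref{conj:AY} for all matrices. By Theorem~\ref{thm:A}, a positive answer to the following problem would imply Conjecture~\ref{conj:AY}, and also Conjecture~\ref{conj:AC}~($b$) for totally sign-coherent matrices.

\begin{problem}
Does every totally DB2 matrix have the tropical Laurent property?
\end{problem}

\subsection{Structure of the paper}
In Section~\ref{sec:pre}, we fix notation and define tropical cluster variables. In Section~\ref{sec:criterion}, we prove Theorem~\ref{thm:A}, and in Section~\ref{sec:laurent}, we prove Theorem~\ref{thm:B}. In Section~\ref{sec:covers}, we introduce covers and their walls. In Section~\ref{sec:classification}, we construct covers without incoming walls and prove Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notations}
Matrices are indexed by a finite set $I$, and $B|_J$ is the principal submatrix on $J\subset I$. We write $\be_i$ for the standard basis of $\R^I$, and $\bn^\perp=\{\bx\mid\bn\cdot\bx=0\}$. Inequalities and $[a]_+=\max(a,0)$ are applied entrywise. The matrices $A^{k\bullet}$ and $A^{\bullet k}$ keep only the $k$th row and the $k$th column of $A$, respectively. The matrix $J_k$ is the identity with its $k$th diagonal entry negated. For $\eps=\pm1$, set
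\[
E_k^\eps(B)=J_k+[\eps B]_+^{k\bullet}.
\]
The mutation of a $C$-matrix at $k$ is, for either sign $\eps$,
\begin{equation}\label{eq:C}
C'=CE_k^\eps(B)+[-\eps C]_+^{\bullet k}B,
\end{equation}
and the initial $C$-matrix is the identity.

If $D$ is a skew-symmetrizer of $B$, then $\Sk(B)=D^{1/2}BD^{-1/2}$ is skew-symmetric. Its $B$-, $C$-, $G$-matrices are the conjugates of those of $B$ \cite[\S3]{AC25}. Hence, each property considered in the introduction holds for $B$ if and only if it holds for $\Sk(B)$. \emph{Except in Definition~\ref{def:TL} and Section~\ref{sec:laurent}, we assume that $B$ is skew-symmetric.} About $G$-matrices, we only need that $G^\top=C^{-1}$ as long as the preceding $C$-matrices are sign-coherent \cite[Prop.~4.8]{AC25}.

For $E^\eps=E_k^\eps(B)$, a direct calculation gives
\begin{gather}
(E^\eps)^2=\mathrm{id},\qquad \mu_k(B)=(E^\eps)^\top BE^\eps,\qquad E_k^{-\eps}(\mu_k(B))=E^\eps,\label{eq:E}\\
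E^\eps\be_k=-\be_k,\qquad E^{-\eps}\bv=E^\eps\bigl(\bv+\eps(\be_k^\top B\bv)\be_k\bigr).\label{eq:flip}
\end{gather}

\subsection{Mutation of points}
The \emph{mutation of a point} $\bx\in\R^I$ at $k$ is $E_k^\eps(B)^\top\bx$, where $\eps x_k\geq0$. This map is continuous and fixes $\be_k^\perp$ pointwise. By \eqref{eq:E}, its inverse is the mutation at $k$ for $\mu_k(B)$.

A \emph{path} from $B$ is a sequence $\bk=(k_1,\dots,k_r)$ in $I$. We write $B_l$, $C_l$ and $\bx^l$ for the exchange matrix, the $C$-matrix and the image of $\bx$ after $l$ steps. Signs $\eps_1,\dots,\eps_r$ \emph{fit} $\bx$ if $\eps_lx^{l-1}_{k_l}\geq0$ for all $l$. The $l$th step \emph{vanishes} at $\bx$ if $x^{l-1}_{k_l}=0$. For signs fitting $\bx$, we put $E_l=E_{k_l}^{\eps_l}(B_{l-1})$ and $L_l=E_l\cdots E_1$. Then,
\begin{equation}\label{eq:L}
L_l^\top\bx^l=\bx,\qquad L_l^\top B_lL_l=B.
\end{equation}

\subsection{Tropical cluster variables}

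\begin{definition}\label{def:TL}
Let $B$ be skew-symmetrizable, let $\bk$ be a path from $B$, and let $\nu,\xi\in\R^I$. Put $V_0=\nu$. Given $V_{l-1}=(v_j)$, we define $V_l=V_l(\nu,\xi)$ by replacing its entry at $k=k_l$ with
\begin{equation}\label{eq:trop}
-v_k+\min_{\eps=\pm1}\Bigl(\sum_j[-\eps b_{jk}]_+v_j+\sum_i[-\eps c_{ik}]_+\xi_i\Bigr),
\end{equation}
where $B_{l-1}=(b_{ij})$ and $C_{l-1}=(c_{ij})$. The path is \emph{concave} if, for each fixed $\xi$, all entries of $V_r$ are concave functions of $\nu$. We say that $B$ has the \emph{tropical Laurent property} if every path from every matrix mutation-equivalent to $B$ is concave.
\end{definition}

The formula \eqref{eq:trop} is the tropicalization of the exchange relation with principal coefficients. Passing to $\Sk(B)$ multiplies $\nu$, $\xi$ and $V_l$ by $D^{-1/2}$, so it does not affect concavity.

\begin{lemma}\label{lem:slope}
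Let $\bx=\xi+B^\top\nu$. Then, $\bx^l=C_l^\top\xi+B_l^\top V_l$, and the two terms in the minimum \eqref{eq:trop} differ by $x^{l-1}_{k_l}$. For signs fitting $\bx$, we have $V_l=L_l\nu+K_l\xi$, where $K_l$ depends only on the signs.
\end{lemma}

\begin{proof}
Assume the first equality for $l-1$, and put $k=k_l$. The term for $\eps=-1$ minus the term for $\eps=1$ is $x_k^{l-1}$. Thus, the minimum is attained at $\eps_l$, and $V_l=E_lV_{l-1}+\rho\be_k$ with $\rho=\sum_i[-\eps_lc_{ik}]_+\xi_i$. By \eqref{eq:C} and \eqref{eq:E},
\[
C_l^\top\xi=E_l^\top C_{l-1}^\top\xi+\rho B_{l-1}^\top\be_k,\qquad
B_l^\top V_l=E_l^\top B_{l-1}^\top V_{l-1}-\rho B_{l-1}^\top\be_k.
\]
Their sum is $E_l^\top\bx^{l-1}=\bx^l$.
\end{proof}

\section{Sign-coherence from the tropical Laurent property}\label{sec:criterion}

\subsection{Positive paths}
We follow a piece of a coordinate hyperplane along a path and keep track of its normal vector.

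A \emph{cell} for $\bk$ is a nonempty convex open subset $X$ of a hyperplane $\be_i^\perp$ on which each function $\sign(x^{l-1}_{k_l})\in\{1,0,-1\}$ is constant. Choose signs fitting its points, and put $\bfm^l=L_l\be_i$. By \eqref{eq:L}, the image $X^l$ of $X$ is open in $(\bfm^l)^\perp$. Hence, the $l$th step vanishes on $X$ if and only if
\[
\bfm^{l-1}=\alpha_l\be_{k_l}\quad\text{for some }\alpha_l\neq0.
\]
In this case, $\bfm^l=-\bfm^{l-1}$ for either choice of $\eps_l$. Thus, the \emph{normals} $\bfm^l$ depend only on $X$.

\begin{definition}
A path is \emph{positive} if the following hold for every cell.
\begin{itemize}
\item If none of the first $l$ steps vanishes, then $\bfm^l\geq\mathbf 0$.
\item If the $l$th step is the first vanishing one, then $\alpha_l=1$.
\end{itemize}
It is \emph{fully positive} if all its consecutive subpaths and their reverses are positive.
\end{definition}

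For a fully positive path, we can start afresh after each vanishing step. It follows that the numbers $\alpha_l$ are $1,-1,1,\dots$ in this order, and that $(-1)^s\bfm^r\geq\mathbf 0$, where $s$ is the number of vanishing steps.

\begin{proposition}\label{prop:SC}
If $\bk$ is fully positive, then $C_r$ is column sign-coherent and the corresponding $G$-matrix is row sign-coherent. Moreover, on the open positive orthant $\mathfrak O$, no step vanishes, $\bx^r=C_r^\top\bx$, and $L_r=C_r^{-1}$.
\end{proposition}

\begin{proof}
We show by induction on $l$ that $\bx^l=C_l^\top\bx$ on $\mathfrak O$, and that no coordinate of $\bx^l$ has a zero in $\mathfrak O$. The second claim says that $C_l$ is sign-coherent. Given both claims up to $l-1$, the signs $\eps_1,\dots,\eps_l$ are constant on $\mathfrak O$, and \eqref{eq:C} gives $C_l=E_1\cdots E_l$. This proves the first claim.

Suppose that $\bc^\perp$ meets $\mathfrak O$ for a column $\bc=C_l\be_j$. The image of $\mathfrak O\cap\bc^\perp$ is a cell in $\be_j^\perp$ for the reversed path $(k_l,\dots,k_1)$, and no step vanishes on it. Its final normal is $E_1\cdots E_l\be_j=\bc$. So $\bc\geq\mathbf 0$ and $\bc\neq\mathbf 0$, which contradicts $\mathfrak O\cap\bc^\perp\neq\emptyset$.

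A sign-coherent linear form has constant sign on the relative interior of each facet of $\mathfrak O$. Thus, the relative interior of the facet in $\be_i^\perp$ is a cell. Its final normal $C_r^{-1}\be_i$ is the $i$th row of the $G$-matrix, and it is sign-coherent.
\end{proof}

\subsection{Positivity and concavity}
Let $X\subset\be_i^\perp$ be a cell, and put
\[
\kappa=\sum_{l\text{ vanishing}}\sign(\alpha_l)\,\alpha_l^{-2}.
\]

\begin{lemma}\label{lem:jump}
Near a point of $X$, no step vanishes outside $\be_i^\perp$. Let $L^\pm$ be the value of $L_r$ on the side $\pm x_i>0$. Then,
\begin{equation}\label{eq:jump}
L^+\nu-L^-\nu=\kappa\,(B^\top\nu)_i\,\bfm^r\qquad(\nu\in\R^I).
\end{equation}
\end{lemma}

\begin{proof}
A step which does not vanish on $X$ keeps its sign near the point. At a vanishing step, \eqref{eq:L} gives $\alpha_lx^{l-1}_{k_l}=x_i$. So its sign is $\pm\sign(\alpha_l)$ on the side $\pm x_i>0$.

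Put $\tau_c(\bv)=\bv+c(\be_i^\top B\bv)\be_i$, so that $\tau_c\tau_{c'}=\tau_{c+c'}$. At a vanishing step, we have $L_{l-1}\be_i=\alpha_l\be_{k_l}$. By \eqref{eq:flip} and \eqref{eq:L}, reversing the sign $\eps_l$ multiplies $L_r$ on the right by $\tau_c$ with $c=\eps_l\alpha_l^{-2}$. Hence, $L^-=L^+\tau_\kappa$. Since $\be_i^\top B\nu=-(B^\top\nu)_i$, this is \eqref{eq:jump}.
\end{proof}

\begin{proposition}\label{prop:concave}
Every fully positive path is concave.
\end{proposition}

\begin{proof}
Fix $\nu_0$ and $\nu$. By continuity, it suffices to show that $\lambda\mapsto V_r(\nu_0+\lambda\nu,\xi)$ is concave for generic $\xi$. By Lemma~\ref{lem:slope}, its slope is $L_r\nu$, computed at $\bx(\lambda)=\xi+B^\top(\nu_0+\lambda\nu)$.

Over all choices of signs, there are finitely many hyperplanes $(L_{l-1}^{-1}\be_{k_l})^\perp$. For generic $\xi$, the line $\bx(\lambda)$ meets them transversally and one at a time. Consider a crossing at which some step vanishes. The steps before the first vanishing one are linear near the crossing, and they send $B^\top\nu$ to $B_l^\top L_l\nu$. So we may discard them and assume that the first step vanishes. A neighborhood of the crossing in $\be_{k_1}^\perp$ is then a cell. By \eqref{eq:jump}, the slope changes by $\kappa\,|(B^\top\nu)_{k_1}|\,\bfm^r$. If the number of vanishing steps is even, then $\kappa=0$. If it is odd, then $\kappa=1$ and $\bfm^r\leq\mathbf 0$. Thus, the slope never increases.
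\end{proof}

\begin{theorem}\label{thm:criterion}
The matrix $B$ has the tropical Laurent property if and only if all paths in its mutation class are positive. In this case, $B$ is standard.
\end{theorem}

\begin{proof}
The ``if'' part is Proposition~\ref{prop:concave}. Conversely, assume the tropical Laurent property. Consider a path from a matrix in the class, which we again call $B$, and a cell $X\subset\be_i^\perp$. If the $i$th row of $B$ is zero, then $\bfm^l=\be_i$ until the first vanishing step, and there is nothing to prove. Otherwise, choose $\xi\in X$ and $\nu$ with $(B^\top\nu)_i=1$. The concavity of $\lambda\mapsto V_r(\lambda\nu,\xi)$ at $0$ and \eqref{eq:jump} give
\begin{equation}\label{eq:kappa}
\kappa\,\bfm^r\leq\mathbf 0.
\end{equation}

We apply \eqref{eq:kappa} to the longer path $(i,k_1,\dots,k_l)$ from $\mu_i(B)$, with the same cell $X$. Its first step vanishes with coefficient $1$, and its final normal is $-\bfm^l$. If none of the steps $k_1,\dots,k_l$ vanishes, then $\kappa=1$, and we obtain $\bfm^l\geq\mathbf 0$. If $k_l$ is the first one to vanish, then $\alpha_l>0$ by what we have just shown. In this case, $\kappa=1-\alpha_l^{-2}$, and the final normal is $\alpha_l\be_{k_l}$. Hence, $\alpha_l\leq1$. The same argument for the path $(k_{l-1},\dots,k_1,i)$ from $B_{l-1}$ and the cell $X^{l-1}\subset\be_{k_l}^\perp$ gives $\alpha_l^{-1}\leq1$. So $\alpha_l=1$, and the path is positive.

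Now all paths are fully positive, so $B$ is totally sign-coherent by Proposition~\ref{prop:SC}. Suppose that $C_r\be_j=\alpha\be_i$. The relative interior of the facet of $\mathfrak O$ in $\be_i^\perp$ has the normal $\bfm^r=\alpha^{-1}\be_j$. If we append the step $j$, it vanishes with coefficient $\alpha^{-1}$. Hence, $\alpha=\pm1$.
\end{proof}

\section{Laurent phenomenon for fractional exponents}\label{sec:laurent}

Let $\ell$ be a prime, let $\Lambda=\Z[1/\ell]$, and let $B$ be skew-symmetrizable with entries in $\Lambda$. Let $R$ be the ring of finite $\mathbb F_\ell$-linear combinations of monomials in $z_i,y_i$ ($i\in I$) with exponents in $\Lambda$. It is an increasing union of Laurent polynomial rings. All statements about common factors are understood in a sufficiently large member of this union. The Frobenius map is bijective on $R$ and on its fraction field $\mathcal K$. Hence, $f^b$ is defined for $f\in\mathcal K^\times$ and $b\in\Lambda$, and it lies in $R$ if $f\in R$ and $b\geq0$.

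We define cluster variables in $\mathcal K$ by the usual exchange relation
\begin{equation}\label{eq:exchange}
z_kz_k'=\prod_jz_j^{[b_{jk}]_+}\prod_iy_i^{[c_{ik}]_+}+\prod_jz_j^{[-b_{jk}]_+}\prod_iy_i^{[-c_{ik}]_+}.
\end{equation}
Mutation multiplies the matrix $\binom{B}{C}$ on both sides by invertible matrices, so its columns stay linearly independent. In particular, the two monomials in \eqref{eq:exchange} are distinct. Since mutation is invertible, each cluster, together with the $y_i$, is algebraically independent. For a seed $t$, let $R_t\cong R$ be the ring spanned by their monomials with exponents in $\Lambda$. The \emph{Laurent phenomenon} means that every cluster variable lies in every $R_t$.

In each seed, put $\hat y_k=\prod_jz_j^{b_{jk}}\prod_iy_i^{c_{ik}}$. The calculation of \cite[Prop.~3.9]{FZ07} uses only the laws of exponents, and it gives
\begin{equation}\label{eq:yhat}
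\hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{[\eps b_{kj}]_+}(1+\hat y_k^\eps)^{-b_{kj}}\quad(j\neq k,\ \eps=\pm1).
\end{equation}

\begin{lemma}\label{lem:three}
Mutate a seed $t_0$ at $j,k,j$, where $j\neq k$. Let $t_1,t_2,t_3$ be the new seeds and $f,g,h$ the new cluster variables. Then, $f,g\in R_{t_0}$. We have $h\in R_{t_0}$ if and only if $|b_{jk}|\geq|b_{kj}|_\ell$ at $t_0$. In this case, $f$ is coprime to $gh$.
\end{lemma}

\begin{proof}
We write $\doteq$ for equality up to a monomial of $R_{t_0}$. The symbols $\hat y_j,\hat y_k$ refer to $t_0$, and their exponent vectors are linearly independent. Note that two binomials with non-parallel Newton segments are coprime. We have $f\doteq1+\hat y_j$. If $b_{jk}=0$, then $g\doteq1+\hat y_k$ and $h\doteq1$, and all claims hold.

Suppose that $b=|b_{jk}|$ and $c=|b_{kj}|$ are positive. Let $Z$ be the one of $\hat y_{k;t_1}^{\pm1}$ in which $f$ has positive exponent. Then, $Z\doteq f^b$ and $g\doteq1+Z$. So $g$ lies in $R_{t_0}$ and is coprime to $f$. By \eqref{eq:yhat}, the one of $\hat y_{j;t_2}^{\pm1}$ in which $g$ has positive exponent is $Y(1+Z)^c$, where $Y=\hat y_j^{\pm1}$. Therefore,
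\[
h\doteq\frac{1+Y(1+Z)^c}{1+Y}=1+Y\,\frac{(1+Z)^c-1}{1+Y}.
\]
Put $q=|c|_\ell$. Then, $q$ is an integer power of $\ell$, and $a=cq$ is a positive integer prime to $\ell$. In characteristic $\ell$, we have
\[
(1+Z)^c-1=(1+Z^{1/q})^a-1=Z^{1/q}(a+Z^{1/q}P)\qquad\text{for some }P\in R_{t_0}.
\]
Put $e=b/q$. By \eqref{eq:yhat}, we have $Z^{1/q}=M(1+Y)^e$, where $M$ is $\hat y_k^{\pm1/q}$ times a power of $Y$. Hence,
\[
h\doteq1+YM(1+Y)^{e-1}(a+Z^{1/q}P).
\]
The last factor is coprime to $1+Y$. So $h\in R_{t_0}$ if and only if $e\geq1$. If $e>1$, then $h$ is clearly coprime to $1+Y$. If $e=1$, a common factor of $h$ and $1+Y$ divides $1+aYM$. Since $M$ is not a power of $Y$, this factor is a unit.
\end{proof}

\begin{theorem}\label{thm:laurent}
The Laurent phenomenon holds if and only if $|b'_{jk}|\geq|b'_{kj}|_\ell$ for all $j,k$ and all $B'$ mutation-equivalent to $B$. In this case, $B$ has the tropical Laurent property, and hence it is standard.
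\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:three}. Assume it, and let $z$ be a cluster variable of a seed $t$. We show $z\in R_{t_0}$ for all $t_0$ by induction on the distance from $t_0$ to $t$. The claim is clear for distance at most $1$. Otherwise, let $j,k$ be the first two steps from $t_0$ to $t$, and use the notation of Lemma~\ref{lem:three}. Both $t_1$ and $t_3$ are closer to $t$, so $z\in R_{t_1}\cap R_{t_3}$. Thus, $f^Nz$ and $(gh)^Nz$ lie in $R_{t_0}$ for large $N$. Since $f$ and $gh$ are coprime, we obtain $z\in R_{t_0}$.

Next, fix a path, and give $z_i$ and $y_i$ the weights $\nu_i$ and $\xi_i$. The least weight of a monomial defines a valuation on $R$, which extends to $\mathcal K$. For generic $(\nu,\xi)$, the two terms in \eqref{eq:trop} differ at every step, by Lemma~\ref{lem:slope} for $\Sk(B)$. Hence, no cancellation occurs in \eqref{eq:exchange}, and the entries of $V_r$ are the valuations of the cluster variables. By the Laurent phenomenon and continuity, each entry is the minimum of finitely many linear functions. So it is concave. This applies to every initial matrix in the class, and Theorem~\ref{thm:criterion} completes the proof.
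\end{proof}

\begin{example}
Over $\mathbb F_2$, the recursion $z_{m+1}z_{m-1}=1+z_m^p$ has the Laurent phenomenon for $p=5/2$. For $p=3/2\notin\cJ$, the condition of Theorem~\ref{thm:laurent} fails, as it must by \eqref{eq:necessary}.
\end{example}

\section{Covers and their walls}\label{sec:covers}

\subsection{Integer scattering diagrams}
An \emph{arithmetic matrix} is a skew-symmetric matrix $A=(a_{uv})$ together with numbers $d_u\in\mathbb Q_{>0}$ such that $a_{uv}\sqrt{d_v/d_u}\in\Z$ for all $u,v$. Mutation preserves this condition with the same $d$. The finite arithmetic matrices are the matrices of quasi-integer type, with a chosen integer model.

Let $A$ be arithmetic with a finite index set $F$. Let $N^+$ be the set of nonzero vectors in $\sum_u\Z_{\geq0}\,d_u^{-1/2}\be_u$. The form $\bn^\top A\bn'$ and the numbers $d_u$ give seed data in the sense of \cite{GHKK18}. A common rescaling of the $d_u$ only rescales $N^+$. The cluster scattering diagram lives in $\R^F$. It takes values in the pro-nilpotent group of the Lie algebra with basis $\theta_\bn$ ($\bn\in N^+$) and bracket $[\theta_\bn,\theta_{\bn'}]=(\bn^\top A\bn')\theta_{\bn+\bn'}$.

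For a general point $\bx\in\bn^\perp$, let $\gamma_\bn(\bx)$ be the coefficient of $\theta_\bn$ in the logarithm of the wall-crossing element at $\bx$. This function is constant on the chambers of a finite arrangement of linear hyperplanes in $\bn^\perp$. Let $S_A(\bn)$ be the union of the closures of the chambers on which $\gamma_\bn\neq0$. We use the following results. The injectivity assumption in \cite{GHKK18} is removed by adding principal coefficients; see also \cite[Part~III]{Nak23}.

\begin{theorem}[{\cite[Thm.~1.12, Thm.~1.24]{GHKK18}}]\label{thm:GHKK}
\textup{($a$)} The diagram is consistent: the product of the wall-crossings along a generic loop is trivial.
\\
\textup{($b$)} Only the initial walls are incoming. Thus, $\gamma_\bn=0$ near $A^\top\bn$ unless $\bn$ is a multiple of some $\be_u$. In that case, $\gamma_\bn$ is a nonzero constant near $A^\top\bn$, depending only on $\bn$ and $d_u$.
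\\
\textup{($c$)} Let $E=E_u^\eps(A)$. If $S_A(\bn)\cap\{\eps x_u>0\}$ is nonempty, then $E\bn\in N^+$, and $E^\top$ maps this set into $S_{\mu_u(A)}(E\bn)$.
\end{theorem}

Let $\bx$ be a general point of the common facet of two chambers in $\bn^\perp$. Apply ($a$) to a small loop around $\bx$, and take the $\theta_\bn$-component of the Baker--Campbell--Hausdorff formula. This gives the following \emph{jump rule}. The jump of $\gamma_\bn$ at $\bx$ is determined by the functions $\gamma_{\bn'}$ with $\bn-\bn'\in N^+$ near $\bx$. If it is nonzero, then $\bn$ is a sum of at least two vectors $\bn'\in N^+$ with $\bx\in S_A(\bn')$.

For $J\subset F$, let $\bn_J$ be the vector obtained from $\bn$ by setting the entries outside $J$ to zero.

\begin{lemma}\label{lem:support}
\textup{($a$)} \textup{(cf.~\cite[Thm.~33]{Mul16})} If $\supp\bn\subset J$, then $S_A(\bn)$ is the preimage of $S_{A|_J}(\bn)$ under $\R^F\to\R^J$. In particular, $S_A(\bn)=\be_u^\perp$ if $\bn$ is a multiple of $\be_u$.
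\\
\textup{($b$)} Suppose that $a_{uv}\geq0$ for all $u\in J$ and $v\notin J$. Then, $\bn_J\cdot\bx\geq0$ on $S_A(\bn)$.
\\
\textup{($c$)} If $S_A(\bn)\neq\emptyset$, then $\supp\bn$ is connected in the quiver of $A$.
\end{lemma}

\begin{proof}
($a$) Compare $\gamma_\bn$ with the pullback of the corresponding function for $A|_J$. By induction on $\bn$ and the jump rule, their difference has no jumps, so it is constant. It vanishes near $A^\top\bn$ by Theorem~\ref{thm:GHKK}~($b$).

($b$) Take a minimal counterexample $\bn$ and a general point $\bx\in S_A(\bn)$ with $\bn_J\cdot\bx<0$. Since $\bn\cdot\bx=0$, the support of $\bn$ meets both $J$ and its complement. Hence, $A^\top\bn$ does not belong to the closed cone $S_A(\bn)$. So the ray $\bx+\R_{\geq0}A^\top\bn$ leaves $S_A(\bn)$ at some point $\bx'$, where $\gamma_\bn$ jumps. By the jump rule and minimality, $\bn_J\cdot\bx'\geq0$. On the other hand,
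\begin{equation}\label{eq:drift}
\bn_J\cdot A^\top\bn=-\sum_{u\in J,\ v\notin J}n_ua_{uv}n_v\leq0.
\end{equation}
Thus, $\bn_J\cdot\bx'\leq\bn_J\cdot\bx<0$, which is a contradiction.

($c$) By ($a$), we may assume that $F=\supp\bn$. If there is no arrow between a nonempty proper subset $J$ and its complement, then ($b$) applies to both. Hence, $S_A(\bn)\subset\bn^\perp\cap\bn_J^\perp$, and this subspace contains no chamber.
\end{proof}

\subsection{Covers}

\begin{definition}
A \emph{cover} of $B$ consists of an arithmetic matrix $A$ on a possibly infinite set $U$, a map $\pi\colon U\to I$, and real numbers $w_u\geq1$ ($u\in U$), subject to the following conditions.
\begin{itemize}
\item Each row of $A$ has finitely many nonzero entries, and $a_{uv}=0$ if $\pi(u)=\pi(v)$.
\item Each fiber of $\pi$ contains a vertex $u$ with $w_u=1$.
\item For all $u\in U$ and $j\in I$, we have
\begin{equation}\label{eq:harmonic}
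\sum_{\pi(v)=j}a_{uv}w_v=b_{\pi(u)j}\,w_u.
\end{equation}
\end{itemize}
The cover is \emph{uniform at $k$} if $\sign(a_{uv})=\sign(b_{k\pi(v)})$ whenever $\pi(u)=k$ and $a_{uv}\neq0$.
\end{definition}

The \emph{lift} of $\bx\in\R^I$ and the \emph{folding} of a finitely supported vector $\bn\in\R^U$ are defined by
\[
\hat x_u=w_ux_{\pi(u)},\qquad \bar n_i=\sum_{\pi(u)=i}w_un_u.
\]
They satisfy $\bn\cdot\hat\bx=\bar\bn\cdot\bx$.

Suppose that the cover is uniform at $k$. The mutations at the vertices over $k$ commute, and we write $\mu_k(A)$ for the result of applying all of them. For $u,v\notin\pi^{-1}(k)$, its entry is
\[
a_{uv}+\sum_{\pi(z)=k}\bigl([a_{uz}]_+[a_{zv}]_+-[-a_{uz}]_+[-a_{zv}]_+\bigr).
\]
By uniformity, \eqref{eq:harmonic} remains true when $a$ and $b$ are replaced by $[\eps a]_+$ and $[\eps b]_+$, provided that $\pi(u)=k$ or $j=k$. It follows that $\mu_k(A)$ satisfies \eqref{eq:harmonic} for $\mu_k(B)$. Uniformity also shows that no arrow is created inside a fiber. So $\mu_k(A)$ is a cover of $\mu_k(B)$. It is uniform at $k$, and mutating it again returns $A$. Likewise, let $\hat E$ be the product of the matrices $E_z^\eps(A)$ over all $z\in\pi^{-1}(k)$, and let $E=E_k^\eps(B)$. Then,
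\begin{equation}\label{eq:intertwine}
\overline{\hat E\bn}=E\bar\bn,\qquad \hat E^\top\hat\bx=\widehat{E^\top\bx}.
\end{equation}
We say that a path \emph{lifts} to the cover if, at each step, the current cover is uniform at the index to be mutated. Its subpaths and their reverses then lift as well.

\subsection{Walls}

\begin{definition}
A \emph{wall} of a cover is a pair $(\bn,X)$ with the following properties.
\begin{itemize}
\item The vector $\bn\in\R^U_{\geq0}$ is nonzero and finitely supported.
\item The set $X$ is nonempty, convex and open in $\bar\bn^\perp\subset\R^I$.
\item There are a finite set $F\supset\supp\bn$ and $\lambda>0$ such that $\lambda\bn\in N^+$ and $\hat\bx|_F\in S_{A|_F}(\lambda\bn)$ for all $\bx\in X$.
\end{itemize}
The wall is \emph{incoming} if $\bar\bn$ has at least two nonzero entries and $B^\top\bar\bn$ lies in the closure of $X$. A cover without incoming walls is called \emph{good}.
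\end{definition}

By Lemma~\ref{lem:support}~($a$), the choice of $F$ does not matter. Note that $B^\top\bar\bn$ does not lift to $A^\top\bn$ in general. So a cover can have incoming walls in spite of Theorem~\ref{thm:GHKK}~($b$).

\begin{lemma}\label{lem:transport}
Let the cover be uniform at $k$, and let $(\bn,X)$ be a wall.
\\
\textup{($a$)} If $X_\eps=X\cap\{\eps x_k>0\}$ is nonempty, then $(\hat E\bn,E^\top X_\eps)$ is a wall of $\mu_k(A)$.
\\
\textup{($b$)} If $(\bn,X)$ is incoming, then this wall is incoming for some $\eps$ with $\eps(B^\top\bar\bn)_k\geq0$.
\end{lemma}

\begin{proof}
($a$) Let $F$ consist of $\supp\bn$ and its neighbors over $k$. A vertex over $k$ which is adjacent to $F$ belongs to $F$. Hence, mutating $A|_F$ at its vertices over $k$ gives $\mu_k(A)|_F$. These vertices are mutually nonadjacent, and their coordinates have the sign $\eps$ on the lift of $X_\eps$. Apply Theorem~\ref{thm:GHKK}~($c$) to them in turn, and use \eqref{eq:intertwine}.

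($b$) Since $\bar\bn$ is not parallel to $\be_k$, the set $X_+\cup X_-$ is dense in $X$. Choose $\eps$ so that $B^\top\bar\bn$ lies in the closure of $X_\eps$. Then, $\eps(B^\top\bar\bn)_k\geq0$. By \eqref{eq:E}, the point $\mu_k(B)^\top E\bar\bn=E^\top B^\top\bar\bn$ lies in the closure of $E^\top X_\eps$.

Suppose that $E\bar\bn$ has only one nonzero entry. Since $E$ changes only the $k$th entry, we have $E\bar\bn=\bar n_j\be_j$ with $j\neq k$. Then, $\bar\bn=\bar n_j(\be_j+[\eps b_{kj}]_+\be_k)$, so $\eps b_{kj}>0$. This gives $\eps(B^\top\bar\bn)_k=-\eps b_{kj}\bar n_j<0$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:lift}
Every path which lifts to a cover is fully positive.
\end{proposition}

\begin{proof}
It suffices to show that the path is positive. Let $X\subset\be_i^\perp$ be a cell, and choose $u$ over $i$ with $w_u=1$. Then, $(\be_u,X)$ is a wall. Until the first vanishing step, Lemma~\ref{lem:transport}~($a$) gives walls $(\bn^l,X^l)$ whose folded normals are $\bfm^l$. Hence, $\bfm^l\geq\mathbf 0$.

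The condition that both $n_v\sqrt{d_v/d_u}$ and $n_v\sqrt{d_u/d_v}$ are integers for all $v$ holds for $\be_u$, and it is preserved by every $\hat E$. So the squares of the entries of $\bn^l$ are integers. Since $w\geq1$, every nonzero entry of $\bfm^l$ is at least $1$. In particular, $\alpha_l\geq1$ at the first vanishing step. The reversed path $(k_{l-1},\dots,k_1)$ with the cell $X^{l-1}$ has the final normal $\alpha_l^{-1}\be_i$, so also $\alpha_l^{-1}\geq1$.
\end{proof}

\begin{theorem}\label{thm:good}
Every path lifts to a good cover, and all the mutated covers are good. In particular, a matrix with a good cover has the tropical Laurent property and is standard.
\end{theorem}

\begin{proof}
We first show that a good cover is uniform at every index. Otherwise, there are $u$ over $i$ and $v$ over $j\neq i$ with $a_{uv}>0\geq b_{ij}$. Put
\[
\bn=a_{uv}\be_u+\be_v,\qquad X=\{\bx\in\bar\bn^\perp\mid x_i>0\}.
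\]
Apply Theorem~\ref{thm:GHKK}~($c$) to $\mu_u(A|_{\{u,v\}})$, its initial wall $\be_v^\perp$, and the sign $-1$ at $u$. It shows that $(\bn,X)$ is a wall. The point $B^\top\bar\bn$ lies in $\bar\bn^\perp$, and its $i$th entry is $-b_{ij}\bar n_j\geq0$. So this wall is incoming, which is a contradiction.

Thus, $\mu_k(A)$ is a cover which is uniform at $k$. By Lemma~\ref{lem:transport}~($b$), an incoming wall of $\mu_k(A)$ would give one of $A$. So $\mu_k(A)$ is good, and the first claim follows by induction. The second follows from Proposition~\ref{prop:lift} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rem:structure}
Suppose that $B$ has a good cover, and let $\bc=C_r\be_j$ be a $c$-vector. Since $B$ is standard, the third duality \cite[\S6]{AC25} applies. It shows that $\bc$ is the final normal, along the reversed path, of the facet of the negative orthant in $\be_j^\perp$. Apply the proof of Proposition~\ref{prop:lift} after the last vanishing step. We see that $\pm\bc=\bar\bn$ for a wall $(\bn,X)$ of the cover, and that every nonzero entry of $\bc$ has absolute value at least $1$.
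\end{remark}

\section{Classification of sign-coherent matrices in the class \texorpdfstring{$\cT$}{T}}\label{sec:classification}

\subsection{Triangular extensions}

\begin{lemma}\label{lem:basic}
\textup{($a$)} Every matrix of quasi-integer type has a good cover.
\\
\textup{($b$)} If $B$ has a good cover, then so does every principal submatrix $B|_J$.
\end{lemma}

\begin{proof}
($a$) Take $A=B$ and $w=1$, and use Theorem~\ref{thm:GHKK}~($b$).

($b$) Restrict the cover to $\pi^{-1}(J)$. If $(\bn,X)$ were an incoming wall of the restriction, then $(\bn,X\times\R^{I\setminus J})$ would be an incoming wall of the original cover.
\end{proof}

The set $\cJ$ enters through the following example.

\begin{example}\label{ex:rank2}
Let $0<p\in\cJ$, and define $w_0=0$, $w_1=1$ and $w_{s+1}=pw_s-w_{s-1}$. If $p=2\cos\frac\pi m$, then $w_s=\sin\frac{s\pi}m/\sin\frac\pi m$, and we take the path graph on $1,\dots,m-1$. If $p\geq2$, then $w_s$ is increasing, and we take the path graph on $1,2,\dots$. In both cases, $w_s\geq1$ at all vertices, and the sum of $w$ over the neighbors of $s$ is $pw_s$. Take two copies of this graph, and color them alternately by $i$ and $j$ in the two possible ways. Orient all edges from $i$ to $j$, give them weight $1$, and put $d=1$. This is a cover of the arrow $i\to j$ of weight $p$.
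\end{example}

Covers can be glued along a tree. Suppose that $B$ is a finite sum of matrices supported on subsets $I_\beta$ with union $I$, and that a cover $A_\beta$ of each summand is given. Start with one vertex over each $i\in I$, with $w=d=1$. Whenever a vertex $u$ lies over $I_\beta$ and is not yet in a copy of $A_\beta$, attach a new copy. To do so, identify $u$ with a vertex of $A_\beta$ over $\pi(u)$ with $w=1$, and rescale $w$ and $d$ on the copy to match at $u$. After countably many rounds, each vertex over $I_\beta$ lies in exactly one copy of $A_\beta$. Since \eqref{eq:harmonic} is additive, the result is a cover of $B$. We call it the \emph{free gluing}.

\begin{theorem}\label{thm:triangular}
Let $B$ be triangular, with $b_{ij}\in\cJ$ for all $i\in I_1$ and $j\in I_2$. If $B|_{I_1}$ and $B|_{I_2}$ have good covers, then so does $B$.
\end{theorem}

\begin{proof}
Let $A$ be the free gluing of good covers $A_1,A_2$ of the two blocks and of the covers in Example~\ref{ex:rank2} for the arrows from $I_1$ to $I_2$. Suppose that $(\bn,X)$ is an incoming wall.

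Assume first that $\supp\bn$ lies over $I_1$. The part of $A$ over $I_1$ is a disjoint union of rescaled copies of $A_1$. By Lemma~\ref{lem:support}~($c$), the support lies in one copy. Projecting $X$ to $\R^{I_1}$, we obtain an incoming wall of $A_1$, which is a contradiction. The same applies to $I_2$.

Hence, the support meets both $J=\pi^{-1}(I_1)$ and its complement. All arrows between these two sets start in $J$. By Lemma~\ref{lem:support}~($b$), we have $\bar\bn_{I_1}\cdot\bx\geq0$ on $X$, and therefore
\[
0\leq\bar\bn_{I_1}\cdot B^\top\bar\bn=-\sum_{i\in I_1,\ j\in I_2}\bar n_ib_{ij}\bar n_j.
\]
All terms of the sum are nonnegative. At least one is positive, because $\supp\bn$ is connected. This is a contradiction.
\end{proof}

\subsection{Reddening sequences and words}
We call a path \emph{reddening} if it maps some point of $\mathfrak O$ into $-\mathfrak O$.

\begin{theorem}\label{thm:reddening}
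If one reddening path lifts to a cover, then the cover is good.
\end{theorem}

\begin{proof}
The path is fully positive by Proposition~\ref{prop:lift}. By Proposition~\ref{prop:SC}, the columns of $C_r$ and of $C_r^{-1}$ are sign-coherent. Since the path is reddening, $C_r\leq0$. The equality $C_r(C_r^{-1}\be_i)=\be_i$ then forces $C_r^{-1}\leq0$.

Suppose that $(\bn,X)$ is an incoming wall, and put $\nu=\bar\bn$. Applying Lemma~\ref{lem:transport}~($b$) along the path, we find signs fitting $B^\top\nu$ for which $L_r\nu$ is nonzero and nonnegative. By \eqref{eq:flip}, the vector $L_r\nu$ is the same for all signs fitting $B^\top\nu$.

Now take $\xi\in\mathfrak O$. The function $\lambda\mapsto V_r(\lambda\nu,\xi)$ is concave by Proposition~\ref{prop:concave}. Its slope at $0$ is $C_r^{-1}\nu\leq\mathbf 0$. For all large $\lambda$, one sequence of signs fits $\xi+\lambda B^\top\nu$, and by continuity it also fits $B^\top\nu$. So the slope for large $\lambda$ is $L_r\nu$. Hence, $L_r\nu\leq\mathbf 0$, which is a contradiction.
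\end{proof}

We apply this to the real version of the quivers of \cite{BFZ05,FG06,SW21}. Fix a finite set $S$ and real numbers $p_{st}=p_{ts}\geq0$ for $s\neq t$. For a Coxeter group, one takes $p_{st}=2\cos(\pi/m_{st})$, or any $p_{st}\geq2$ when $m_{st}=\infty$.

\begin{definition}\label{def:word}
A \emph{signed word} is a finite sequence of letters $(s,\eps)\in S\times\{\pm1\}$, placed in order on the real line. For each $s$, the letters $(s,\pm1)$ cut the line into \emph{segments of level $s$}. For two segments, let $(P\to Q)$ be the skew-symmetric matrix of one arrow of weight $1$. Given a letter $(s,\eps)$, let $P$ and $Q$ be the segments of level $s$ to its left and right. Let $T_t$ be the segment of level $t\neq s$ containing it. We assign to this letter the matrix
\[
\eps\Bigl((P\to Q)+\sum_{t\neq s}\frac{p_{st}}2\bigl((Q\to T_t)+(T_t\to P)\bigr)\Bigr).
\]
The \emph{word matrix} is the sum of these matrices, restricted to the bounded segments.
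\end{definition}

For bounded segments $K$ and $K'$ of levels $s$ and $t$, the entry is $h_{KK'}$ if $s=t$, and $p_{st}h_{KK'}$ if $s\neq t$. Here, $h_{KK'}\in\{0,\pm1\}$ does not depend on $p$. Indeed, if $s\neq t$, then either no letter or exactly two letters contribute to this entry.

\begin{proposition}\label{prop:word}
Every DB2 word matrix has a good cover.
\end{proposition}

\begin{proof}
We use three moves on signed words, as in \cite{SW21}.
\begin{enumerate}
\item Changing the sign of the first letter affects only arrows at unbounded segments.
\item For $s\neq t$, exchanging adjacent letters $(s,-1)$ and $(t,1)$ does not change the matrix. Indeed, let $P,Q$ and $P',Q'$ be their left and right segments. In either order, they contribute $\frac{p_{st}}2((P\to P')+(Q'\to Q))$ between the levels $s$ and $t$.
\item Exchanging adjacent letters $(s,-1)$ and $(s,1)$ is the mutation at the segment $K$ between them. Indeed, let $P$ and $Q$ be the neighbors of $K$ on its level. In the stated order, the two letters contribute
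\begin{equation}\label{eq:wordmove}
(K\to P)+(K\to Q)+\sum_{t\neq s}p_{st}\Bigl((T_t\to K)-\tfrac12(T_t\to P)-\tfrac12(T_t\to Q)\Bigr).
\end{equation}
No other letter contributes at $K$. Both the exchange and the mutation negate \eqref{eq:wordmove}.
\end{enumerate}
Moving the negative letters to the front one at a time, we can make all signs positive. By Theorem~\ref{thm:good}, it suffices to treat this case. We may set to zero all $p_{st}$ which do not occur in the matrix, so that all $p_{st}$ lie in $\cJ$.

Take the free gluing of the graphs in Example~\ref{ex:rank2}, and forget the orientation. We obtain a locally finite graph over $S$, with adjacency matrix $(\hat p_{uv})$, such that $\sum_{\pi(v)=t}\hat p_{uv}w_v=p_{st}w_u$ for $u$ over $s\neq t$. For any signed word, we define a cover as follows. Its vertices are the pairs $(u,K)$, where $K$ is a bounded segment of level $\pi(u)$. We give $(u,K)$ the values $w=w_u$ and $d=1$. The entry between $(u,K)$ and $(v,K')$ is $\delta_{uv}h_{KK'}$ on a single level, and $\hat p_{uv}h_{KK'}$ between different levels. This cover is uniform at every index. In the move (3), the arrows out of $(u,K)$ go only to $(u,P)$ and $(u,Q)$. Hence, the same calculation shows that mutation over $K$ gives the cover of the new word. So every sequence of moves lifts.

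Now make the first letter negative, and move it to the right past all positive letters. Repeat this until the word is reversed. Label each letter by its original position. Let $x_K$ be the label of the right end of $K$ minus the label of its left end. Initially, $\bx\in\mathfrak O$. At each move (3), we have $x_K>0$. By \eqref{eq:wordmove}, the mutation of $\bx$ negates $x_K$ and adds it to $x_P$ and $x_Q$. This is exactly the effect of exchanging the two labels. At the end, the labels are decreasing, so $\bx\in-\mathfrak O$. Thus, the path is reddening, and Theorem~\ref{thm:reddening} applies.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The tropical Laurent property implies that $B$ is standard by Theorem~\ref{thm:criterion}. A standard matrix is totally sign-coherent, and hence totally DB2 by \eqref{eq:necessary}. By Theorem~\ref{thm:good}, it remains to show that every totally DB2 matrix in $\cT$ has a good cover.

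We use induction on the construction of $\cT$. The initial cases are Lemma~\ref{lem:basic}~($a$) and Proposition~\ref{prop:word}. Mutations are handled by Theorem~\ref{thm:good}. Finally, let $B$ be triangular and totally DB2, with $B|_{J_1},B|_{J_2}\in\cT$ constructed earlier. Restriction commutes with mutations at the retained indices, so both submatrices are totally DB2. By induction, they have good covers. By Lemma~\ref{lem:basic}~($b$), so do $B|_{I_1}$ and $B|_{I_2}$. Theorem~\ref{thm:triangular} now gives a good cover of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
One implication is \eqref{eq:necessary}. Suppose that $B$ is DB2. If it is a word matrix, then it has a good cover by Proposition~\ref{prop:word}. Otherwise, order its strongly connected components so that all arrows between them go forward. Lemma~\ref{lem:basic}~($a$) and repeated use of Theorem~\ref{thm:triangular} give a good cover. In both cases, $B$ is standard by Theorem~\ref{thm:good}, and totally DB2 by \eqref{eq:necessary}.
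\end{proof}

\begin{remark}\label{rem:banff}
The class $\mathcal P$ is generated from one vertex by mutations and triangular extensions, so its real version lies in $\cT$. The Banff quivers are generated from the acyclic ones by mutations and the following rule: if an arrow $i\to j$ lies on no bi-infinite directed path, and deleting either end gives a Banff quiver, then the quiver is Banff. Let $I_2$ be the set of vertices reachable from $j$, and let $I_1$ be its complement. Then, the matrix is triangular, $I_1\subset I\setminus\{j\}$ and $I_2\subset I\setminus\{i\}$. So real Banff quivers also lie in $\cT$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:D} applies to the Coxeter quivers of types $H_3$ and $H_4$. It proves their total sign-coherence and discreteness without the computer calculation used in \cite{AC25}.
\end{remark}

\end{document}
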